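# The condensation threshold in the biased yard-sale model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the yard-sale model, pairs of agents bet a fraction $f$ of the wealth of the poorer one, who wins with probability $p$. Bustos-Guajardo and Moukarzel conjectured that, on every connected network, the sign of $p\log(1+f)+(1-p)\log(1-f)$ decides whether wealth condenses. We prove this for all finite connected graphs and all stakes, which also answers a question of Börgers and Greengard. Below the threshold, the wealth vector converges and we identify all decay rates. At the threshold, condensation occurs in probability but not almost surely. Above it, we determine which negative moments stay bounded. For small stakes on the complete graph, we show that the same threshold governs the limit of infinitely many agents. The proofs rest on Lyapunov functions and martingales.

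## 1 Introduction and main results

We begin with the definition of the model, which goes back to Chakraborti [4]. Let $G=(V,E)$ be a finite connected graph with $N\ge2$ vertices, called agents. Each edge $e$ carries a rate $\rho_e>0$. After a linear change of time we may assume that $\rho_e\ge1$, and we set $\rho=\sum_e\rho_e$.

A state is a vector $x\in(0,1)^V$ with $\sum_vx_v=1$. We write $u\to v$ if $u$ and $v$ are adjacent and $u$ is the poorer, ties being broken by a fixed enumeration of $V$. These arrows form the *orientation* of $x$.

Fix $f,p\in(0,1)$, and let $\eta$ equal $f$ with probability $p$ and $-f$ otherwise. The yard-sale process $(X_t,t\ge0)$ has generator
$$\mathcal LF(x)=\sum_{u\to v}\rho_{uv}\,\mathbb E\big[F(x+\eta x_u(\mathbf e_u-\mathbf e_v))-F(x)\big].$$
In words, the two ends of an edge $u\to v$ trade at rate $\rho_{uv}$, and:

- with probability $p$, the poorer agent $u$ receives $fx_u$ from $v$;
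- with probability $1-p$, it pays $fx_u$ to $v$.

The jump chain is the usual discrete-time model. For an edge $e$ oriented as $u\to v$, let $r_e(x)=x_u/x_v$ and $R_e(t)=r_e(X_t)$. Set
$$M_t=\max_{\{u,v\}\in E}\min(X_u(t),X_v(t)).$$
We say that *wealth condenses* if $M_t\to0$. On the complete graph, this means that one agent ends up with everything.

Put $\xi=\log(1+\eta)$ and
$$\theta=\mathbb E\xi,\qquad\mu=\mathbb E\eta,\qquad\psi(s)=\mathbb E(1+\eta)^{-s}-1,\qquad\gamma(r)=-\mathbb E\log(1-\eta r).$$
We have $\mu>\theta$, and $\theta$ has the sign of $p-p^\star$, where
$$p^\star=\frac{-\log(1-f)}{\log(1+f)-\log(1-f)}>\frac12 .$$
If $\theta>0$, the convex function $\psi$ has a unique positive root $\kappa$ and is negative on $(0,\kappa)$. Our first result holds for every graph, all rates and every initial state.

**Theorem 1.1.**

1) *If $p<p^\star$, then almost surely the orientation of $X_t$ is eventually constant, $X_t$ converges and wealth condenses. More precisely, let $c(v)=\sum_{w:\,v\to w}\rho_{vw}$, computed in the final orientation. Then*
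$$\frac1t\log X_v(t)\longrightarrow\theta\,c(v),\qquad c(u)>c(v)\ \text{ whenever }u\to v,$$
*and $\lim_tX_v(t)>0$ if and only if $c(v)=0$.*

2) *If $p=p^\star$, then $M_t$ and all the $R_e(t)$ tend to $0$ in probability, but wealth condenses with probability $0$.*

3) *If $p>p^\star$, then wealth condenses with probability $0$. For every $v\in V$ and $s>0$,*
$$\sup_{t\ge0}\mathbb E[X_v(t)^{-s}]<\infty\iff s<\kappa .$$
*Moreover, $\bar R_t=\rho^{-1}\sum_e\rho_eR_e(t)$ satisfies*
$$\frac{\theta}{\gamma(1)}\le\liminf_{t\to\infty}\mathbb E\bar R_t\le\limsup_{t\to\infty}\mathbb E\bar R_t\le\frac\theta\mu .$$

Statement 3) does not prevent a vanishing fraction of a large population from owning nearly everything. Our second result rules this out for small stakes. The Gini coefficient of a state is $\operatorname{Gini}(x)=\frac1{2N}\sum_{u,v}|x_u-x_v|$.

**Theorem 1.2.** *There is an absolute constant $f_0>0$ with the following property. Let $G$ be complete with unit rates, and let $f\le f_0$, $p>p^\star$ and $s=\frac18\min(1,\theta/f^2)$. Then, for every $N$ and every initial state,*
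$$\limsup_{t\to\infty}\mathbb E\Big[\frac1N\sum_v(NX_v(t))^{1+s}\Big]\le2+\frac{4f^2}\theta .$$
*Consequently, for $f\le f_0$, the quantity $\limsup_t\mathbb E[\operatorname{Gini}(X_t)]$ is bounded away from $1$ uniformly in $N$ if and only if $p>p^\star$.*

**Remark 1.3.**

- When $p=1/2$, each $X_v$ is a martingale, and condensation follows from Doob's theorem, as noted by Chorro [5]. Boghosian, Johnson and Marcq [1] treat the corresponding kinetic equation.
- The value $p^\star$ and the exponent $\kappa$ were predicted in mean field by Moukarzel *et al.* [9] and Moukarzel [8]. Their arguments treat the wealth of a very poor agent as a multiplicative random walk, or seek power-law solutions of the kinetic equation. The decay rates on the complete graph are derived in [8] under the assumption that ranks stop changing.
- Bustos-Guajardo and Moukarzel [3, Section III] simulated the model on rings, tori and random graphs, and conjectured that $p^\star$ is the threshold on any connected network. Theorem 1.1 proves this conjecture.
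- To our knowledge, the strongest earlier rigorous result for a biased coin is due to Börgers and Greengard [2]. They allow history-dependent parameters and prove condensation when, in our notation, $(4p-2)(x_v-x_u)\le fx_u$ at every trade. For constant $p$ this covers $p\le1/2$. They leave open the case of a fixed $p>1/2$, as well as the convergence of $X_t$ on incomplete graphs when the coin is biased. Theorem 1.1 settles both points for constant parameters.

**Example 1.4.**

- For $f=1/2$ we have $p^\star=\log2/\log3\approx0.63$. Wealth thus condenses on every network even if the poorer agent wins 60% of the bets.
- We have $\kappa=1$ when $p=(1+f)/2$. Hence $\mathbb E[1/X_v(t)]$ stays bounded exactly when $p>(1+f)/2$.
- Take unit rates and $p<p^\star$. On the complete graph, the $k$-th richest agent owns $e^{(k-1)\theta t+o(t)}$. On a path with three vertices, $c$ is $(1,0,1)$ or $(0,2,0)$, so the final ranking is never monotone along the path.

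A single agent is difficult to follow, because trades with poorer neighbours drain its wealth. We shall instead follow the wealth $x(A)=\sum_{v\in A}x_v$ of a set $A$, which internal trades do not affect. We apply Jensen's inequality inside the generator, so that a logarithmic moment of the jumps appears as the threshold. This technique was used by Foucart [6] and by Herriger and Möhle [7] for one-dimensional chains arising in coalescent theory.

Let $b=-\log(1-f)$. A trade changes each $\log x_v$ by at most $b$, and the number of trades up to time $t$ is Poisson. Dynkin's formula therefore applies to every function bounded by a power of $\max_vx_v^{-1}$, and so to all functions used below.

Call $A$ *exposed* if there is an edge $u\to v$ with $u\notin A$ and $v\in A$. Put
$$\omega(A)=\sum_{u\to v,\ u\in A,\ v\notin A}\rho_{uv}\,\frac{x_u}{x(A)}\le\rho .$$

**Lemma 1.5.** *For every nonempty $A\subset V$ and $s>0$,*
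$$\mathcal L[x(A)^{-s}]\le x(A)^{-s}\Big(\psi(s)\,\omega(A)+\rho(e^{sb}-1)\mathbf 1_{\{A\text{ exposed}\}}\Big).$$
*A trade along $u\to v$ with $u\in A$ and $v\notin A$ changes $\log x(A)$ by at least $\xi\,x_u/x(A)$.*

*Proof.* Such a trade multiplies $x(A)$ by $1+\alpha\eta$, where $\alpha=x_u/x(A)\in[0,1]$. By convexity,
$$(1+\alpha\eta)^{-s}\le1-\alpha+\alpha(1+\eta)^{-s},\qquad\log(1+\alpha\eta)\ge\alpha\xi .$$
A trade along $u\to v$ with $u\notin A$ and $v\in A$ multiplies $x(A)$ by at least $1-f$. The other trades leave it unchanged. ∎

The next lemma turns bounds on time averages into bounds at large times.

**Lemma 1.6.** *Suppose that $\mathcal LU\le-F$ with $F$ bounded, and that*
$$\limsup_{t\to\infty}\mathbb E[U(X_t)-U(X_{t+T})]\le o(T)\quad\text{as }T\to\infty .$$
*Then $\limsup_t\mathbb EF(X_t)\le0$.*

*Proof.* Dynkin's formula gives $\int_0^T\mathbb EF(X_{t+h})\,dh\le\mathbb E[U(X_t)-U(X_{t+T})]$. The process is its jump chain run by an independent Poisson clock of rate $\rho$. The total variation distance between the Poisson laws of means $\rho t$ and $\rho(t+h)$ tends to $0$ as $t\to\infty$, uniformly in $h\le T$. Hence $T\limsup_t\mathbb EF(X_t)\le o(T)$. ∎

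## 2 Lyapunov functions and study of $(X_t,t\ge0)$

We first show that the orientation freezes when $\theta<0$. We then prove the two theorems.

### 2.1 Freezing of the orientation

In this subsection $\theta<0$. The *gap* of an edge is $-\log r_e$, and we set $d_0=\log(4N)$. A *prescribed trade* is a trade on a given edge which the poorer agent loses. Whatever the state, the next trade is a given prescribed trade with probability at least $(1-p)/\rho$.

**Lemma 2.1.** *Let $n\ge1$. From any state, at most $N^2n$ prescribed trades lead to a state whose gaps are all at least $nb$. If the initial gaps are all at least $d_0$, the two states have the same orientation.*

*Proof.* At step $k=1,\dots,N$, let $v_k$ be the currently poorest agent outside $\{v_1,\dots,v_{k-1}\}$. If it has a neighbour outside this set, let it lose $(N-k)n$ times to that neighbour.

Consider an edge $\{v_k,v_l\}$ with $k<l$. When step $k$ starts, $v_k$ is poorer than $v_l$. Its wealth is then multiplied by $e^{-(N-k)nb}$ and never changes again. The wealth of $v_l$ is multiplied by at least $e^{-(N-l)nb}$ from then on. So in the end $v_k\to v_l$, with gap at least $nb$.

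Suppose that the initial gaps are at least $d_0$. We check by induction that each untreated agent owns between one and two times its initial wealth. If this holds when step $k$ starts, then $v_k$ was initially poorer than each of its untreated neighbours $w$. It therefore gives $w$ at most $2x_{v_k}\le x_w/(2N)$, where $x$ is the initial state. There are at most $N$ such gifts, so the induction goes through and the orientation is preserved. ∎

Say that the process *freezes* if its orientation is eventually constant and $\int_0^\infty R_e(t)\,dt<\infty$ for all $e$.

**Lemma 2.2.** *The process freezes almost surely.*

*Proof.* Given an orientation, let $c(v)=\sum_{w:\,v\to w}\rho_{vw}$. Call an edge $u\to v$ *stable* if $c(u)>c(v)$, and *unstable* otherwise. For $s\in(0,1]$,
$$\mathcal L\Big(\frac{x_u}{x_v}\Big)^s=\Big(\frac{x_u}{x_v}\Big)^s\Big(c(u)\psi(-s)+c(v)\psi(s)+O\big(\max_er_e\big)\Big).$$
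The function $s\mapsto c(u)\psi(-s)+c(v)\psi(s)$ vanishes at $0$, with derivative $\theta(c(u)-c(v))$. We can thus fix a small $s$ at which it is negative for all stable edges of all orientations. For an unstable edge it is positive, since $c(v)\ge c(u)>0$, $\psi(s)>0$ and $\psi(s)+\psi(-s)>0$.

Hence there are $\varepsilon>0$ and $d_1\ge d_0+2b+1$ such that, when all gaps exceed $d_1$,
$$\mathcal Lr_e^s\le-\varepsilon r_e^s\ \text{ for stable }e,\qquad\mathcal Lr_e^s\ge\varepsilon r_e^s\ \text{ for unstable }e.\tag{1}$$
Let $d_2=d_1+b+N(2d_0+b)$, and fix $n$ such that $|E|e^{-s(nb-d_2)}\le1/2$.

Start from a state whose gaps are at least $nb$, and let $\tau$ be the first time at which some gap is at most $d_1$. Up to and including time $\tau$, the orientation does not change and all gaps are at least $d_0+1$. Since $0\le r_e^s\le1$, (1) gives $\mathbb E\int_0^\tau R_e^s\,dt\le1/\varepsilon$ for every $e$. So the process freezes almost surely on $\{\tau=\infty\}$. By (1) and the maximal inequality for supermartingales, with probability at least $1/2$ all stable gaps exceed $d_2$ up to and including time $\tau$.

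Suppose that the latter event occurs and that $\tau<\infty$. Then some unstable edge $u\to v$ has gap at most $d_1$. Since $c(v)\ge c(u)>0$, there is an edge $v\to w$. Let $v$ lose repeatedly to $w$, and stop as soon as $v$ is poorer than $u$ and all gaps at $v$ are at least $d_0$.

Each of these trades lowers $\log x_v$ by $b$, and each neighbour of $v$ forbids at most $2d_0/b+1$ stopping points. So $\log x_v$ falls by at most $d_2$. The wealth of $w$ at most doubles, so its other edges keep their direction and have gaps at least $d_0$.

The neighbours $u_1,\dots,u_m$ passed by $v$ (with $m\ge1$) were at gap at most $d_2$ from it. Therefore $c(u_i)\le c(v)$. Writing $\rho_i=\rho_{u_iv}$, we see that the sum of $c^2$ over all vertices changes by
$$\Big(c(v)+\sum_i\rho_i\Big)^2-c(v)^2+\sum_i\big((c(u_i)-\rho_i)^2-c(u_i)^2\big)\ge\sum_i\rho_i^2>0 .$$

Combine this with Lemma 2.1. From any state with gaps at least $d_0$, with probability bounded below, the process either freezes or reaches another such state with a strictly larger value of $\sum c^2$. There are finitely many orientations, so the probability of freezing is bounded below on these states. By Lemma 2.1 again, it is bounded below on all states. Freezing is invariant under time shifts, and Lévy's zero-one law concludes the proof. ∎

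### 2.2 Proof of Theorem 1.1

We start with statement 1). Let $S_e(t)$ be the sum of the variables $\xi$ attached to the trades on $e$ up to time $t$. The $S_e$ are independent compound Poisson processes with means $\theta\rho_et$.

By Lemma 2.2, the sum of $R_e(t-)$ over the trades on $e$ has a finite compensator, so it is almost surely finite. Hence, in the final orientation,
$$\log X_v(t)-\sum_{w:\,v\to w}S_{vw}(t)$$
converges to a finite limit. This gives $t^{-1}\log X_v(t)\to\theta c(v)$. It also shows that $X_v(t)$ has a positive limit when $c(v)=0$. Such agents are pairwise non-adjacent and all the others are ruined, so wealth condenses.

If $u\to v$, then $\sum_{u\to w}S_{uw}-\sum_{v\to w}S_{vw}$ is bounded above. For each of the finitely many orientations, this is a nonzero compound Poisson process with bounded jumps and mean $\theta(c(u)-c(v))t$. It can be bounded above only if this mean is negative. Thus $c(u)>c(v)$, and 1) is proved.

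Statements 2) and 3) rest on three lemmas. We write $x_{(1)}\le\dots\le x_{(N)}$ for the ordered wealths.

**Lemma 2.3.** *If $\theta\ge0$, then $\mathbb P[M_t\to0]=0$.*

*Proof.* Suppose not. When $M_t\to0$ we have $X_{(1)}(t)\to0$, while $X_{(N)}(t)\ge1/N$. So there are $k<N$ and $\varepsilon>0$ such that, with positive probability,
$$M_t\to0,\qquad Y_t:=X_{(1)}(t)+\dots+X_{(k)}(t)\to0,\qquad\limsup_tX_{(k+1)}(t)>2\varepsilon .$$
Recall that $\mu>0$, and fix $0<\delta<\min(\varepsilon/2,\mu\varepsilon^2/12)$. For some $t_0$, the above holds together with $\sup_{t\ge t_0}Y_t\le\delta$ with positive probability.

Lévy's zero-one law and the Markov property then provide a state $x$ with the following properties. The set $A$ of its $k$ poorest agents has $x(A)\le\delta$. The agents of $I=V\setminus A$ own more than $2\varepsilon$ each and are pairwise non-adjacent. Finally,
$$\mathbb P_x\big[\sup_tY_t\le\delta,\ Y_t\to0\big]>1/2 .\tag{2}$$

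Start from $x$. Let $\tau$ be the first time at which $X_t(A)>\delta$ or $\min_{v\in I}X_v(t)<\varepsilon$. Before $\tau$, every edge meeting $I$ is oriented from $A$ to $I$. Let
$$J=\mathbb E\int_0^\tau\sum_{u\to v,\ v\in I}\rho_{uv}X_u(t)\,dt .$$
Since $X_{t\wedge\tau}(A)\le2\delta$, Dynkin's formula for $X_t(A)$ gives $\mu J\le2\delta$. Applied to $\sum_{v\in I}(X_v-x_v)^2$, it gives
$$\mathbb E\sum_{v\in I}(X_v(t\wedge\tau)-x_v)^2\le3J\le6\delta/\mu .$$
So the event $\{\tau<\infty,\ \min_{v\in I}X_v(\tau)<\varepsilon\}$ has probability less than $1/2$. Outside this event, $\tau<\infty$ forces $Y_\tau=X_\tau(A)>\delta$. By (2), with positive probability $\tau=\infty$ and $X_t(A)\to0$.

On the other hand, by Lemma 1.5 and $\theta\ge0$, each jump of $\log X_t(A)$ before $\tau$ is at least $\alpha(\xi-\theta)$, with $\alpha\in[0,1]$ predictable. Thus $\log X_{t\wedge\tau}(A)$ is bounded below by a martingale with bounded increments, indexed by the trades. Such a martingale cannot tend to $-\infty$, which is a contradiction. ∎

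**Lemma 2.4.** *If $\theta=0$, there is a constant $C$ such that, for all states $x$ and all $T\ge2$,*
$$\mathbb E_x\sum_v\log\frac{x_v}{X_v(T)}\le C\sqrt T\log T .$$

*Proof.* For $s\in(0,1]$ and $k\le N$, define
$$\Phi_k(x)=\sum_{|A|\ge k}s^{-|A|}x(A)^{-s}.$$
If $A$ is exposed, adding to it a poorer outside neighbour gives a set $B$ with $x(B)\le2x(A)$. So the term of $A$ is at most $2s\Phi_k$. Moreover $0\le\psi(s)\le Cs^2$ and $e^{sb}-1\le Cs$. Lemma 1.5 yields $\mathcal L\Phi_k\le Cs^2\Phi_k$, with $C$ independent of $s$.

Since $N^{-1}x_{(k)}^{-s}\le\Phi_k(x)\le(2/s)^Nx_{(k)}^{-s}$, we get
$$\mathbb E_x\big[(x_{(k)}/X_{(k)}(T))^s\big]\le N(2/s)^Ne^{Cs^2T}.$$
Apply Jensen's inequality, take $s=T^{-1/2}$, and sum over $k$. ∎

**Lemma 2.5.** *If $\theta>0$ and $0<s<\kappa$, then $\sup_t\mathbb E[\max_vX_v(t)^{-s}]<\infty$.*

*Proof.* We have $\psi(s)<0$. Set $\Lambda=\max\big(2,\,2^{N+1}\rho(e^{sb}-1)/|\psi(s)|\big)$, and define
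$$m_1=1,\qquad\varepsilon_j=(2^s\Lambda m_j)^{-1/s},\qquad m_{j+1}=2^s\Lambda m_j/\varepsilon_j .$$
For nonempty $A$, put $\varphi(A)=m_{|A|}x(A)^{-s}$. Let
$$\Phi=\sum_A\varphi(A),\qquad\Gamma=\sum_A\omega(A)\varphi(A),\qquad\ell=\max_{A\text{ exposed}}\varphi(A).$$
We claim that
$$\ell\le\Gamma/\Lambda+2^sm_N .\tag{3}$$

Let $A$ attain the maximum, and let $j=|A|$. Adding a poorer outside neighbour to $A$ gives a set $B$ with $x(B)\le2x(A)$. If $B=V$, then $\ell\le2^sm_N$. Otherwise
$$\varphi(B)\ge\Lambda\ell/\varepsilon_j>\ell ,$$
so $B$ is not exposed. As $G$ is connected, there is an edge $u\to v$ with $u\in B$ and $v\notin B$. Two cases can occur.

- If $x_u\ge\varepsilon_jx(B)$, then $\Gamma\ge\omega(B)\varphi(B)\ge\Lambda\ell$.
- If $x_u<\varepsilon_jx(B)$, we use $\omega(\{u\})\ge1$ to get $\Gamma\ge x_u^{-s}\ge(2\varepsilon_jx(A))^{-s}=\Lambda\ell$.

This proves (3). By Lemma 1.5,
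$$\mathcal L\Phi\le\psi(s)\Gamma+2^N\rho(e^{sb}-1)\ell\le\tfrac12\psi(s)\Gamma+C .$$
The singleton formed by the poorest agent gives $\Gamma\ge x_{(1)}^{-s}\ge\Phi/(2^Nm_N)$. Hence $\mathcal L\Phi\le-C'\Phi+C$ with $C'>0$, and $\mathbb E\Phi(X_t)$ is bounded. ∎

We can now finish the proof. The function $U(x)=\sum_v\log x_v$ satisfies
$$\mathcal LU=\sum_e\rho_e\big(\theta-\gamma(r_e)\big).\tag{4}$$
Since $\gamma$ is convex with $\gamma(0)=0$ and $\gamma'(0)=\mu$, we have $\mu r\le\gamma(r)\le\gamma(1)r$ on $[0,1]$.

Let $\theta=0$. By Lemma 2.4 and the Markov property, Lemma 1.6 applies to (4) and gives $\mathbb ER_e(t)\to0$. As $M_t\le\max_eR_e(t)$, statement 2) follows with Lemma 2.3.

Let $\theta>0$. By Lemma 2.5, $\mathbb E|U(X_t)|$ is bounded. Lemma 1.6, applied to $U$ and $-U$, gives $\rho^{-1}\sum_e\rho_e\mathbb E\gamma(R_e(t))\to\theta$. The bounds on $\mathbb E\bar R_t$ follow. In view of Lemmas 2.3 and 2.5, it remains to show that $\mathbb E[X_v(t)^{-\kappa}]$ is unbounded.

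We have $\psi(\kappa)=0$, and $\mathbb E(1-\eta r)^{-\kappa}\ge(1-\mu r)^{-\kappa}\ge1$ by Jensen's inequality. So $X_v^{-\kappa}$ is a submartingale. If it were bounded in $L^1$, then $X_v(t)$ would converge almost surely. However, Lemma 2.5 provides $\varepsilon>0$ such that $\mathbb P[X_{(1)}(t)\ge\varepsilon]\ge1/2$ for all $t$. By considering the event that exactly one trade occurs during $[t,t+1]$ and that it involves $v$, we get
$$\mathbb P\big[|X_v(t+1)-X_v(t)|\ge f\varepsilon\big]\ge e^{-\rho}/2\quad\text{for all }t .$$
This contradiction completes the proof of Theorem 1.1. ∎

### 2.3 Proof of Theorem 1.2

The constants in Lemma 2.5 depend heavily on $N$, so we need other functions. In this subsection $G$ is complete with unit rates, $f\le1/10$ and $s\in(0,1]$. The letter $C$ denotes absolute constants.

Label the agents so that $x_1\le\dots\le x_N$. For $K>0$, define
$$n(K)=\#\{l:x_l>K\},\qquad\lambda(K)=\sum_{x_l\le K}\frac{x_l}K,\qquad\beta(K)=\sum_{x_l\le K}\frac{x_l^2}{K^2},$$
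$$a(K)=n(K)+\lambda(K)=\sum_l\min(x_l/K,1).$$
The function $a$ is continuous and non-increasing, $Ka(K)$ is non-decreasing, and $Ka'(K)=-\lambda(K)$ almost everywhere. For $K\le1$ we have $1\le a(K)\le N$. Put
$$\lambda_j=\sum_{l<j}\frac{x_l}{x_j},\qquad\beta_j=\sum_{l<j}\frac{x_l^2}{x_j^2},\qquad a_j=a(x_j)=1+\lambda_j+N-j .$$
Note that $a_j\le1/x_j$.

Let $g(a)=a^{-2-s}$ and $\Omega(a)=\int_a^Ng$. Our main Lyapunov function is
$$W(x)=\int_0^1\Omega(a(K))\,\frac{dK}K,\qquad0\le W\le\log(1/x_1).$$
Its drift will be expressed through
$$\mathcal A=\sum_ja_j^{-1-s},\qquad\mathcal P=\sum_jg(a_j)\lambda_j,\qquad\mathcal D=\sum_jg(a_j)(\lambda_j-\beta_j),$$
which satisfy $0\le\mathcal D\le\mathcal P\le\mathcal A$. Integrating $n$ against $d\,\Omega(a(K))$ and against $d\,g(a(K))$ gives
$$\mathcal G:=\int_0^1g(a)\,n\lambda\,\frac{dK}K=\sum_j\Omega(a_j)=\frac{\mathcal A-N^{-s}}{1+s},\qquad\int_0^1|g'(a)|\,n\lambda\,\frac{dK}K=\sum_j\big(g(a_j)-g(N)\big).\tag{5}$$

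**Lemma 2.6.** *If $f$ is below an absolute constant, then for all $p$,*
$$\mathcal LW\le-\theta\,\mathcal G+f^2\big(s\mathcal A+N^{-s}+Cf\,\mathcal P-\mathcal D/8\big).$$

*Proof.* Fix $i<j$. For $\log(1-f)\le\zeta\le\log(1+f)$, put $y=x_ie^\zeta$ and $z=x_i+x_j-y$. Let $H_{ij}(\zeta)$ be the value of $W$ when $(x_i,x_j)$ is replaced by $(y,z)$, and let $\hat a$ be the corresponding function $a$. By Taylor's formula,
$$\mathcal LW=\sum_{i<j}\mathbb E[H_{ij}(\xi)-H_{ij}(0)]\le\theta\sum_{i<j}H_{ij}'(0)+\frac{\mathbb E\xi^2}2\sum_{i<j}\sup_\zeta H_{ij}''(\zeta).\tag{6}$$

Since $\partial_y\hat a(K)=(\mathbf 1_{K>y}-\mathbf 1_{K>z})/K$, we have, with a signed integral,
$$H_{ij}'=-y\int_y^zg(\hat a)\,\frac{dK}{K^2},$$
$$H_{ij}''=H_{ij}'+g(\hat a(y))+\frac{y^2}{z^2}\,g(\hat a(z))+y^2\Big|\int_y^z|g'(\hat a)|\,\frac{dK}{K^3}\Big|.\tag{7}$$
When $y\le z$, an integration by parts in $H'_{ij}$ turns (7) into
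$$H_{ij}''=\Big(\frac yz+\frac{y^2}{z^2}\Big)g(\hat a(z))-y\int_y^z|g'(\hat a)|\,\bar\lambda\,\frac{dK}{K^2},\qquad\bar\lambda(K)=\sum_{l\ne i,j:\ x_l\le K}\frac{x_l}K .\tag{8}$$

*Step 1: the values at $\zeta=0$.* Summing over pairs, we find $\sum_{i<j}H'_{ij}(0)=-\mathcal G$. Similarly, (7) gives
$$\Sigma:=\sum_{i<j}H''_{ij}(0)=-\mathcal G+\sum_jg(a_j)(N-j+\beta_j)+\int_0^1|g'(a)|\,n\beta\,\frac{dK}K .$$
We have $N-j+\beta_j=a_j-1-(\lambda_j-\beta_j)$ and $\beta\le\lambda$. Hence (5) yields
$$\Sigma\le-\mathcal G+\mathcal A-\mathcal D\le s\mathcal A+N^{-s}-\mathcal D .\tag{9}$$

*Step 2: the dependence on $\zeta$.* Write (8) at $\zeta=0$ as $H''_{ij}(0)=P_{ij}-Q_{ij}$, where $P_{ij}$ is the first term. Then $\sum_{i<j}P_{ij}\le2\mathcal P$. Let $Q^*_{ij}$ be defined as $Q_{ij}$, but with the integral restricted to $[(1+f)x_i,\,x_j-fx_i]$. It is zero if this interval is empty. We claim that
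$$H''_{ij}(\zeta)\le(1+Cf)P_{ij}-(1-Cf)Q^*_{ij}.\tag{10}$$

The ratios $y/x_i$, $z/x_j$ and $\hat a(K)/a(K)$ lie in $[1-f,1+f]$, and $a(K')/a(K)$ lies between $1$ and $K/K'$. If $y\le z$, then $[y,z]$ contains the restricted interval, and (10) follows from (8). If $y>z$, then $x_j<(1+2f)x_i$, so $Q^*_{ij}=0$ and $P_{ij}\ge(2-Cf)g(a_j)$. In that case the integrals in (7) run over an interval of length at most $2fx_i$, and $|g'|\le3g$. Thus $H''_{ij}\le(2+Cf)g(a_j)$, and (10) holds again.

Next we show that
$$\sum_{i<j}(Q_{ij}-Q^*_{ij})\le Cf\,\mathcal P .\tag{11}$$
Let $\nu_i=\#\{l>i:x_l\le(1+f)x_i\}$. For $x_i\le K\le(1+f)x_i$ we have $\bar\lambda\le\lambda_i+\nu_i$. So this range contributes at most $Cf\,a_i^{-1}g(a_i)(\lambda_i+\nu_i)$ to $Q_{ij}$. There are $N-i\le a_i$ choices of $j$. Moreover $\sum_ig(a_i)\nu_i\le2\mathcal P$, because each pair $i<l$ counted in this sum satisfies $g(a_i)\le2g(a_l)x_i/x_l$.

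For $x_j-fx_i\le K\le x_j$ we have $|g'(a)|\bar\lambda\le3g(a)\le3g(a_j)$. So this range contributes at most $Cf\,g(a_j)x_i^2/x_j^2$. Summing over pairs proves (11).

From (10), (11) and $\sum Q_{ij}=\sum P_{ij}-\Sigma$, we obtain
$$\sum_{i<j}\sup_\zeta H''_{ij}(\zeta)\le(1-Cf)\Sigma+C'f\,\mathcal P ,$$
with $C'$ absolute. For $Cf\le1/2$, (9) bounds the right side by $s\mathcal A+N^{-s}-\mathcal D/2+C'f\mathcal P$. We conclude with (6) and $f^2/2\le\mathbb E\xi^2\le2f^2$. ∎

The error term $Cf\mathcal P$ does not vanish as $\theta\downarrow0$. The term $\mathcal D$ absorbs it except for agents with nearly equal wealths. Trades separate such agents quickly, and the next function measures this effect.

**Lemma 2.7.** *There is an absolute constant $C_0$ with the following property. If $f$ is below an absolute constant and $0<\theta<f^2$, there is a bounded function $Z$ such that*
$$\mathcal LZ\le f^2(C_0\mathcal D-2\mathcal P).$$

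*Proof.* We have $0<\mu\le\theta+f^2<2f^2$, so both $p$ and $1-p$ are at least $1/4$. Let $\delta=1/5000$ and assume $f\le\delta/4$. Define a concave function $\chi$ by
$$\chi(0)=0,\qquad\chi'(u)=\min\big(1,(1-u)_+/\delta\big).$$
Set
$$\tilde a_j=1+\sum_{l\ne j}\chi(x_l/x_j),\qquad Z=-\sum_j\tilde a_j^{-2-s}.$$
Then $a_j/2\le\tilde a_j\le a_j$ and $|Z|\le N$. We keep the labels fixed during a trade. By concavity,
$$\mathcal LZ\le\sum_j(2+s)\tilde a_j^{-3-s}\,\mathcal L\tilde a_j,\qquad\text{where}\quad2\,\frac{g(a_j)}{a_j}\le(2+s)\tilde a_j^{-3-s}\le48\,\frac{g(a_j)}{a_j}.\tag{12}$$

Fix $j$. For $l\ne j$, write $u_l=x_l/x_j$, $\bar u_l=\min(u_l,1)$ and $\chi_l=\chi'(u_l)$. Let $u'_l$ be the value of $u_l$ after a trade. The increment of $\tilde a_j$ is the sum of a linear part $\sum_l\chi_l(u_l'-u_l)$ and of the remainders
$$\chi(u'_l)-\chi(u_l)-\chi_l(u_l'-u_l)\le0 .$$

*The linear part.* A trade between agents $l<l'$ other than $j$ contributes $\mu u_l(\chi_l-\chi_{l'})$ on average. This vanishes unless $l<j$ and $u_{l'}>1/2$, and there are at most $2a_j$ such $l'$. These trades therefore contribute at most $4f^2a_j\lambda_j$.

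A trade between $j$ and $l$ multiplies $x_j$ by $1+\epsilon$, where $\epsilon=\pm\eta\bar u_l$. The linear part is then
$$-\Big(\chi_l+\sum_{k\ne j}\chi_ku_k\Big)\frac\epsilon{1+\epsilon},$$
whose mean is at most $4f^2\bar u_l(\chi_l+\lambda_j)$. Since $\sum_l\bar u_l\le a_j$ and $\sum_l\chi_l\bar u_l\le\lambda_j$, these trades contribute at most $8f^2a_j\lambda_j$.

*The remainders.* Let $k_j$ be the number of $l<j$ with $u_l\ge1-\delta/2$. When $j$ trades with an agent $l'$, it wins with probability at least $1/4$. Each of these $k_j$ ratios then decreases by an amount between $f\bar u_{l'}/2$ and $2f$. It stays in $[1-\delta,1]$, where $\chi''=-1/\delta$, so its remainder is at most $-f^2\bar u_{l'}^2/(8\delta)$. As $\sum_{l'\ne j}\bar u_{l'}^2=N-j+\beta_j$, we obtain
$$\mathcal L\tilde a_j\le12f^2a_j\lambda_j-\frac{f^2}{32\delta}\,k_j(N-j+\beta_j).\tag{13}$$

Two cases remain to be considered.

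- If $k_j>\lambda_j/2$, then $k_j\ge1$ and $\beta_j\ge k_j/2$. Hence $a_j\le3k_j+N-j\le6(N-j+\beta_j)$. Since $1/(384\delta)>13$, (13) gives $\mathcal L\tilde a_j\le-f^2a_j\lambda_j$.
- If $k_j\le\lambda_j/2$, the agents with $u_l<1-\delta/2$ account for at least half of $\lambda_j$. Hence $\lambda_j\le4(\lambda_j-\beta_j)/\delta$, while (13) gives $\mathcal L\tilde a_j\le12f^2a_j\lambda_j$.

Inserting these bounds in (12) proves the lemma with $C_0=4\cdot578/\delta$. ∎

We now prove Theorem 1.2. Let $s=\frac18\min(1,\theta/f^2)$, so that $f^2s\le\theta/8$. Choose $f_0$ so small that Lemmas 2.6 and 2.7 apply and that $Cf_0\le\min\big(1/8,\,1/(4C_0)\big)$, where $C$ is the constant of Lemma 2.6.

If $\theta\ge f^2$, take $U=W$ and note that $Cf^3\mathcal P\le\theta\mathcal A/8$. If $\theta<f^2$, take $U=W+Z/(8C_0)$. Then the terms in $\mathcal D$ cancel and the coefficient of $\mathcal P$ is non-positive. By (5), $\mathcal G\ge(\mathcal A-N^{-s})/2$. In both cases, therefore,
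$$\mathcal LU\le-\frac\theta4\,\mathcal A+\Big(\frac\theta2+f^2\Big)N^{-s}.$$
For fixed $N$, the function $\mathcal A$ is bounded, and $\sup_t\mathbb E|U(X_t)|<\infty$ by Lemma 2.5. Lemma 1.6 gives
$$\limsup_{t\to\infty}\mathbb E\mathcal A(X_t)\le(2+4f^2/\theta)N^{-s}.$$
Since $a_j\le1/x_j$, we have $\sum_jx_j^{1+s}\le\mathcal A$, and the moment bound follows.

For the last assertion, let $m=N^{-1}\sum_v(Nx_v)^{1+s}$, and let $\alpha$ be the fraction of agents with $x_v\ge1/(2N)$. These agents own at least half of the wealth, so Hölder's inequality gives $\alpha\ge(4m)^{-1/s}$. Thus
$$1-\operatorname{Gini}(x)=\frac1N\sum_{u,v}\min(x_u,x_v)\ge\frac{\alpha^2}2\ge\frac12(4m)^{-2/s}.$$
By Jensen's inequality,
$$\liminf_{t\to\infty}\mathbb E[1-\operatorname{Gini}(X_t)]\ge\frac12\big(8+16f^2/\theta\big)^{-2/s}\quad\text{for every }N .$$
If instead $p\le p^\star$, Theorem 1.1 shows that $X_{(N)}(t)\to1$ in probability. Then $\mathbb E[\operatorname{Gini}(X_t)]\to1-1/N$. ∎

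**Remark 2.8.** The bounds on $\mathbb E\bar R_t$ in Theorem 1.1 involve neither the graph nor the rates. For fixed $f$, the typical ratio between trading partners, as measured by $\mathbb E\bar R_t$ at large times, is therefore of order $p-p^\star$ near the threshold, uniformly over all networks.

**Remark 2.9.** Three questions are not settled here. Theorem 1.1 holds for every $f\in(0,1)$, but we do not know whether the restriction $f\le f_0$ can be removed from Theorem 1.2; we made no attempt to optimise $f_0$. We have no analogue of Theorem 1.2 for large sparse graphs, since identity (5) is applied to sums over all pairs of agents. Finally, for $p>p^\star$ we prove that the laws of $X_t$ are tight in the open simplex, but not that they converge to a unique equilibrium.
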